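\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mf}{\mathfrak}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MSO}{\mathrm{MSO}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Affine geometries and monadic theories of trees and lines]
{Affine Geometries Are Not Interpretable in Monadic Theories of Trees and Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarski proved that the first-order theory of the Euclidean plane is decidable, and Rabin proved the same for the monadic second-order theory of the infinite binary tree. A question going back to Rabin (1969) asks whether the first theorem can be obtained from the second. In its usual precise form, it asks whether the real field is $\omega$-tree-automatic, i.e., interpretable in the tree with numbers coded by tuples of sets. We show that it is not. In fact no infinite field has such an interpretation, and neither does any betweenness structure $(T,\beta)$, $T\subseteq\RR^n$, that extends linearly in $\mathrm{2D}$. This holds even if arbitrary set parameters are allowed and equality is interpreted by an equivalence relation. It also holds if the tree is replaced by the real line, or by any other short linear order. The results follow from a single counting theorem: if a $K_{t,t}$-free graph has such an interpretation, then any $N$ of its vertices span only $O(N\log^2 N)$ edges. The bound is optimal up to a factor $\log N$.
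\end{abstract}

\maketitle

\section{Introduction}

Many decision procedures for reasoning about space rest on one of two theorems. The first is Tarski's theorem \cite{Tarski} that the first-order theory of the real field is decidable. It covers the geometry of $\RR^n$ with the \emph{betweenness} relation $\beta$, where $\beta(u,v,w)$ says that $v$ lies on the segment from $u$ to $w$. The second is Rabin's theorem \cite{Rabin} that the monadic second-order ($\MSO$) theory of the infinite binary tree is decidable. Tarski's theorem handles lines in all directions, while Rabin's theorem handles arbitrary sets.

A logic of space with distinguished regions would ideally have both features. Aiello and van Benthem \cite{AvB} conjectured that the first-order theory of the expansions of $(\RR^2,\beta)$ by unary predicates is decidable. Kuusisto, Meyers and Virtema \cite{KMV} refuted the conjecture. They proved undecidability for every $(T,\beta)$ such that $T\subseteq\RR^n$ \emph{extends linearly in $\mathrm{2D}$}, which roughly means that $T$ contains a sufficiently rich piece of a plane. They also pointed out that in dimension one, Rabin's theorem yields decidability for $(\mathbb{Q},\beta)$.

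It follows from their theorem that the points of such a set $T$ cannot be coded by \emph{nodes} of Rabin's tree in a way that makes $\beta$ definable. Many applications of Rabin's theorem, however, code objects by \emph{sets} of nodes. We call such a coding a \emph{monadic interpretation}. The structures obtained from the tree in this way are known as $\omega$-tree-automatic structures \cite{BG,BGR}. They include $(\RR,<,+)$, together with all regions recognized by automata reading binary expansions \cite{BRW}. Is the plane $(\RR^2,\beta)$ among them? Equivalently, is the real field? Computability gives no obstruction, since the first-order theories of both structures are decidable. This is the usual precise form of Rabin's question whether Tarski's theorem can be proved by means of automata; see \cite{AGK,AGKP} for the history.

The known answers concern words rather than trees. Khoussainov, Nies, Rubin and Stephan \cite{KNRS} proved that no infinite integral domain can be presented by automata on finite words. Abu Zaid, Gr\"adel and Kaiser \cite{AGK} proved that the real field cannot be presented by automata on infinite words, and with Pakusa \cite{AGKP} they extended this to all infinite integral domains. Abu Zaid \cite{AbuZaid} allowed set parameters in the case of the real field. Hieronymi and Walsberg \cite{HW} record as open the question whether some infinite field is interpretable with parameters in the monadic theory of $(\NN,\leq)$. The methods used for words also exclude definable pairing functions, and so they do not carry over to the tree. Indeed, two labellings $x,y$ of the tree can be merged into one by writing $x(v)$ at the left child of $v$ and $y(v)$ at the right child. As far as we know, the question for the tree has remained open.

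In this article we answer it negatively. We prove that \emph{no infinite field is monadically interpretable in the binary tree, and neither is any structure $(T,\beta)$ such that $T$ extends linearly in $\mathrm{2D}$}. Arbitrary set parameters are allowed, and an element may have many codes. In particular, the question recorded in \cite{HW} also has a negative answer. The decidable theories of the real, complex and $p$-adic fields thus all lie beyond the reach of interpretations in Rabin's theory.

The same results hold when the tree is replaced by a \emph{short} linear order, i.e., one with no uncountable increasing or decreasing sequence. Hence the first-order geometry of the plane is not interpretable in the full monadic theory of the real line, although that theory is undecidable \cite{Shelah,GS82}. This extends the theorem of Gurevich and Shelah \cite{GS89} that Peano arithmetic is not interpretable there.

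All of this follows from a bound on incidences. We show that if a monadically interpretable graph does not contain the complete bipartite graph $K_{t,t}$, then any $N\geq2$ of its vertices span at most
\[
C\,N(\log N)^2
\]
edges (Theorem \ref{mainthm}). The constant $C$ depends only on $t$ and on the formulae of the interpretation. The graph of incidences between points and lines of the plane contains no $K_{2,2}$, and $N$ of its vertices can span on the order of $N^{4/3}$ edges. It is therefore not interpretable.

The proof starts from a simple observation. Suppose that by changing codes in one part of the tree we can turn a line about a fixed point, and by changing them in another part we can slide a point along a fixed line. If the two parts exchange only a bounded amount of information, the changes can be combined, and we obtain many points that all lie on many lines. Hence each incidence must be concentrated in one place, and an entropy inequality limits the number of places available to a typical point. A further difficulty is that a code may matter only through its behaviour at infinity, and that unique codes cannot in general be selected \cite{HKMN}. We deal with this by splitting a neighbourhood of each branch into two interleaved halves that the formulae cannot tell apart.

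Several ingredients come from earlier work. Almost linear bounds for $K_{t,t}$-free graphs were proved for semilinear relations, and linked to the absence of definable fields, by Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}; see also Walsberg \cite{Walsberg}. Shuffling codes along a homogeneous sequence of blocks is a technique of Gurevich and Shelah \cite{GS89} and of Kaiser, Rubin and B\'ar\'any \cite{KRB}. We also use the composition method \cite{Shelah}, Han's entropy inequality \cite{Han}, and tree balancing in the manner of Brent \cite{Brent}. We include proofs of the versions we need.

The article is organized as follows. Section \ref{prelim} fixes the terminology. In Section \ref{finite} we bound the size of $K_{t,t}$-free relations on finite products. In Section \ref{infinite} we reduce interpretations in trees and linear orders to this finite setting. Section \ref{geometry} contains the applications to geometries and fields.

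\section{Preliminaries}\label{prelim}

\subsection{Interpretations}

Let $\mf{M}$ be a relational structure with domain $M$, and let $d\geq1$. A \emph{labelling} is a function $x:M\to\{0,1\}^d$. We identify it with a $d$-tuple of subsets of $M$, so that $\MSO$-formulae with free set variables define relations between labellings.

A structure $\mf{A}$ with domain $A$ is \emph{monadically interpretable} in $\mf{M}$ if for some $d$ there exist a set $D$ of labellings and a surjection $f:D\to A$ such that the following are $\MSO$-definable in $\mf{M}$.
\begin{enumerate}
\item The relation $\approx$, where $x\approx y$ iff $x,y\in D$ and $f(x)=f(y)$.
\item The preimage under $f$ of each relation of $\mf{A}$.
\end{enumerate}
Functions of $\mf{A}$ are identified with their graphs. Note that $D$ is definable, as $x\in D$ iff $x\approx x$. Set parameters will be treated as unary predicates of $\mf{M}$.

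In a \emph{first-order interpretation} of a structure $\mf{B}$ in $\mf{A}$, the elements of $\mf{B}$ are coded by tuples of elements of $\mf{A}$, modulo a definable equivalence relation.

\begin{lem}\label{compose}
If $\mf{A}$ is monadically interpretable in $\mf{M}$, and $\mf{B}$ is first-order interpretable in $\mf{A}$ without parameters, then $\mf{B}$ is monadically interpretable in $\mf{M}$. The resulting formulae depend only on the formulae of the two given interpretations.
\end{lem}
\begin{proof}
In the formulae of the first-order interpretation, replace each variable by a $d$-tuple of set variables ranging over $D$, and each atomic formula by its definition in $\mf{M}$.
\end{proof}

\subsection{Logics and structures}\label{logics}

A \emph{coloured tree} is a structure $(\{0,1\}^*,\leq,C_1,\dots,C_r)$, where $\leq$ is the prefix order and the \emph{colours} $C_i$ are arbitrary sets of nodes. If one colour is the set of words ending in $0$, then both successor relations are definable. With this colour alone, the monadically interpretable structures are exactly the $\omega$-tree-automatic ones. The \emph{cone} of a node $v$ is the set $\{u\mid v\leq u\}$. A \emph{branch} is a maximal set of pairwise comparable nodes.

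A linear order is \emph{short} if neither it nor its reverse has a subset of order type $\omega_1$. In a short order, every nonempty subset without a greatest element has a cofinal subset of type $\omega$, and dually. The orders $\NN$, $\mathbb{Q}$ and $\RR$ are short. A \emph{coloured short chain} is a short linear order with finitely many arbitrary unary predicates. By an \emph{interval} of a chain we mean any order-convex subset.

A \emph{host} is a coloured tree or a coloured short chain. A \emph{spine} of a host is a branch in the first case, and the whole domain in the second.

Let $\mf{M}$ be a host with a spine $\pi$. Let $(B_j)_{j\in J}$ be a partition of $M$ indexed by a linear order $J$, with empty parts allowed. The partition is \emph{ordered along $\pi$} if whenever $i<j$, $u\in B_i$ and $v\in B_j$, we have
\[
v\not\leq u\qquad\text{and}\qquad (u\leq v\ \Leftrightarrow\ u\in\pi).
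\]
For a chain this is just a partition into successive intervals. For the tree, if $U$ is the cone of a node of $\pi$, then $(M\setminus U,U)$ is ordered along $\pi$. Merging consecutive parts of an ordered partition gives an ordered partition.

Fix $d$ and a quantifier depth $k\geq1$. For labellings $x,y$ and $B\subseteq M$, the \emph{type} $\tp_B(x,y)$ is the set of $\MSO$-sentences of depth at most $k$ that hold in the substructure of $(\mf{M},\pi,x,y)$ induced by $B$. The empty set has a type of its own. The spine will always be clear from the context. The number of types is finite, and bounded in terms of $k$, $d$ and the number of colours. We need the following case of the composition theorem \cite{Shelah}.

\begin{lem}\label{composition}
Let $(B_j)_{j\in J}$ and $(B'_j)_{j\in J}$ be partitions of $M$ ordered along $\pi$. If $\tp_{B_j}(x,y)=\tp_{B'_j}(x',y')$ for all $j\in J$, then $(\mf{M},x,y)$ and $(\mf{M},x',y')$ satisfy the same $\MSO$-sentences of depth at most $k$.
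\end{lem}
\begin{proof}
For each $j$, fix a winning strategy for the duplicator in the $k$-round $\MSO$ Ehrenfeucht--Fra\"{\i}ss\'e game on $B_j$ and $B'_j$. In the game on the whole structures, the duplicator answers an element within its part, and a set by the union of the answers to its intersections with the parts. This preserves all atomic formulae within each part. The order between elements of different parts depends only on the indices of the parts and on membership in $\pi$, so it is preserved as well.
\end{proof}

\subsection{Geometric betweenness structures}

For $T\subseteq\RR^n$, we write $(T,\beta)$ for the set $T$ with the restriction of the betweenness relation of $\RR^n$. Three points are collinear iff one of them is between the other two, so collinearity is first-order definable in $(T,\beta)$.

The following notions are from \cite{KMV}. For $S\subseteq\RR^n$, an \emph{$S$-line} is a line of $\RR^n$ containing two distinct points of $S$. The set $S$ is a \emph{linearly regular $2$-dimensional flat} if it has the following properties.
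\begin{enumerate}
\item The affine hull of $S$ is a plane.
\item For every $S$-line $L$, the set $S\cap L$ is dense in $L$.
\item If two distinct $S$-lines meet, then their common point is in $S$.
\end{enumerate}
A set $T\subseteq\RR^n$ \emph{extends linearly in $\mathrm{2D}$} if $S\cap B\subseteq T$ for some such $S$ and some open ball $B$ centred at a point of $S$. Examples are $\mathbb{Q}^2$ and all convex sets of dimension at least two.

\subsection{Graphs and products}

A \emph{graph} is a structure $(V,E)$ with $E\subseteq V\times V$. A set $P\subseteq V$ \emph{spans} the edges in $E\cap P^2$. The graph, or the relation $E$, is \emph{$K_{t,t}$-free} if there are no $t$-element sets $A,B\subseteq V$ with $A\times B\subseteq E$. We always assume $t\geq2$. Logarithms are in base $2$.

A \emph{finite product} is a set $X=\prod_{i\in I}A_i$, where $I$ and all $A_i$ are finite and nonempty. For $U\subseteq I$, let $X_U=\prod_{i\in U}A_i$, and let $x_U$ be the restriction of $x\in X$ to $U$. The set $X_\emptyset$ has one element. The \emph{$U$-part} of a pair $(x,y)\in X^2$ is $(x_U,y_U)$.

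Let $R\subseteq X^2$. Two pairs in $X_U^2$ are \emph{interchangeable for $R$} if replacing one by the other as the $U$-part of a pair in $X^2$ never affects membership in $R$. This is an equivalence relation. The number of its classes is the \emph{index} $\ind_U(R)$.

\begin{lem}\label{index}
We have $\ind_{I\setminus U}(R)\leq 2^{\ind_U(R)}$. If $U$ and $V$ are disjoint, then $\ind_{U\cup V}(R)\leq\ind_U(R)\cdot\ind_V(R)$.
\end{lem}
\begin{proof}
The class of a pair in $X_{I\setminus U}^2$ is determined by the set of classes in $X_U^2$ that complete it to a member of $R$. For the second claim, replace first the $U$-part and then the $V$-part.
\end{proof}

A \emph{hierarchy} on $I$ is a family $\mathcal{U}$ of subsets of $I$ obtained by starting from $I$ and repeatedly splitting a set into two nonempty \emph{children}, until only singletons remain to be split. All sets arising in the process belong to $\mathcal{U}$. We say that $R$ has \emph{width at most $c$ over $\mathcal{U}$} if $\ind_U(R)\leq c$ for all $U\in\mathcal{U}$.

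\section{Sparsity of $K_{t,t}$-free relations of bounded width over finite products}\label{finite}

In this section we prove the finite form of our counting theorem. The sets $I$ and $A_i$ may be arbitrarily large, and the bound will not depend on them. Throughout the section, $X=\prod_{i\in I}A_i$ is a finite product and $\mathcal{U}$ is a hierarchy on $I$.

\begin{defi}
Let $R\subseteq X^2$, $e\in R$ and $V\subseteq I$. Let $[e]_V\subseteq X_V^2$ be the set of pairs interchangeable with the $V$-part of $e$. We say that $e$ is \emph{out-wide on $V$} if $[e]_V$ contains $t$ distinct pairs with the same first component. We say that $e$ is \emph{in-wide on $V$} if $[e]_V$ contains $t$ distinct pairs with the same second component. If neither holds, then $e$ is \emph{narrow on $V$}.
\end{defi}

\begin{lem}\label{wide}
Let $R\subseteq X^2$ be $K_{t,t}$-free, and let $V,W\subseteq I$ be disjoint. Then no $e\in R$ is both out-wide on $V$ and in-wide on $W$.
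\end{lem}
\begin{proof}
Suppose that $e=(p,q)$ is a counterexample, witnessed by
\[
(a,b_1),\dots,(a,b_t)\in[e]_V\qquad\text{and}\qquad(a'_1,b'),\dots,(a'_t,b')\in[e]_W.
\]
Let $p^j$ equal $a$ on $V$, $a'_j$ on $W$, and $p$ elsewhere. Let $q^i$ equal $b_i$ on $V$, $b'$ on $W$, and $q$ elsewhere. The points $p^1,\dots,p^t$ are distinct, and so are $q^1,\dots,q^t$. Each pair $(p^j,q^i)$ arises from $e$ by replacing the $V$-part and then the $W$-part by an interchangeable pair. Hence all these pairs are in $R$, a contradiction.
\end{proof}

Now fix a set $P\subseteq X$ of size $N\geq2$. A point $p\in P$ is \emph{active in $W\subseteq I$} if some other point of $P$ agrees with $p$ outside $W$. Let $\alpha(W)$ be the number of points of $P$ that are active in $W$. The next lemma is a form of Han's inequality \cite{Han}.

\begin{lem}\label{entropy}
If $W_1,\dots,W_m\subseteq I$ are pairwise disjoint, then $\sum_j\alpha(W_j)\leq N\log N$.
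\end{lem}
\begin{proof}
Let $p$ be uniformly distributed on $P$, and let $H$ denote Shannon entropy. The conditional entropy $H(p_W\mid p_{I\setminus W})$ is the expected logarithm of the number of points of $P$ that agree with $p$ outside $W$. It is therefore at least $\alpha(W)/N$. By the chain rule, and since conditioning does not increase entropy,
\[
\log N\ \geq\ \sum_j H\bigl(p_{W_j}\mid p_{W_1},\dots,p_{W_{j-1}}\bigr)\ \geq\ \sum_j H\bigl(p_{W_j}\mid p_{I\setminus W_j}\bigr)\ \geq\ \sum_j\frac{\alpha(W_j)}{N}.\qedhere
\]
\end{proof}

The hierarchy $\mathcal{U}$ may be very deep compared with $N$, so we replace it by a shallow decomposition. A \emph{piece} is a nonempty set $U\setminus U'$, where $U\in\mathcal{U}$, $U'\in\mathcal{U}\cup\{\emptyset\}$ and $U'\subseteq U$.

\begin{lem}\label{balance}
There is a rooted tree $\mathcal{W}$ of pieces, with root $I$, that has the following properties.
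\begin{enumerate}
\item Each member of $\mathcal{W}$ that is not a leaf is partitioned by its children. These are at most five proper subsets.
\item The tree $\mathcal{W}$ has at most $4\log N$ levels.
\item If $W$ is a leaf, then $W$ is a singleton or $\alpha(W)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For each two distinct points of $P$, mark one coordinate in which they differ. Let $\mu(W)$ be the number of marked coordinates in $W$. Then $\mu(I)\leq N^2$, and $\mu(W)=0$ implies $\alpha(W)=0$.

We claim that a piece $W=U\setminus U'$ with $\mu(W)>0$ can be partitioned into at most five pieces, each of which is a singleton or has at most $\mu(W)/2$ marks. Empty sets are discarded in what follows.

Suppose first that $U'=\emptyset$. Choose a minimal $V\in\mathcal{U}$ such that $V\subseteq U$ and $\mu(V)>\mu(W)/2$. Take $U\setminus V$, together with $V$ if $V$ is a singleton, and with the two children of $V$ otherwise. This gives at most three pieces of the required kind.

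Suppose then that $U'\neq\emptyset$. Choose a minimal $V\in\mathcal{U}$ such that $U'\subseteq V\subseteq U$ and $\mu(V\setminus U')>\mu(W)/2$. As $V\neq U'$, the set $V$ has children $V_1\supseteq U'$ and $V_2$. Now $W$ is the disjoint union of $U\setminus V$, $V_1\setminus U'$ and $V_2$. The first two sets have at most $\mu(W)/2$ marks each. If $\mu(V_2)>0$, we split $V_2$ as in the first case. This proves the claim.

Starting from $I$, apply the claim to every piece that contains a mark and is not a singleton. A piece that is split at depth $j$ has between $1$ and $N^2/2^j$ marks, so $j\leq2\log N$. Hence there are at most $2\log N+2\leq4\log N$ levels.
\end{proof}

An \emph{axis} of $X$ is a maximal set of points that agree outside one given coordinate.

\begin{prop}\label{injective}
For all positive integers $c,K$ and $t\geq2$ there is a constant $C$ with the following property. Let $X$ be a finite product, and let $R\subseteq X^2$ be a $K_{t,t}$-free relation of width at most $c$ over some hierarchy. Let $P\subseteq X$ be a set of size $N\geq2$ with at most $K$ points on each axis. Then $|R\cap P^2|\leq CN(\log N)^2$.
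\end{prop}
\begin{proof}
Let $\mathcal{W}$ be given by Lemma \ref{balance}. The complement of a piece $U\setminus U'$ is the disjoint union of $I\setminus U$ and $U'$. By Lemma \ref{index}, the index of $R$ is therefore at most $c_1:=2^{c2^c}$ on every piece and on the complement of every piece. Put $b:=c_1t$. If $V$ is a piece or the complement of a piece, then the definition of wideness gives the following.
\begin{itemize}
\item[$(*)$] For a fixed $p$, as $(p,q)$ ranges over the members of $R$ that are not out-wide on $V$, the restriction $q_V$ takes at most $b$ values. Symmetrically, for a fixed $q$, as $(p,q)$ ranges over the members that are not in-wide on $V$, the restriction $p_V$ takes at most $b$ values.
\end{itemize}

Say that an edge $e=(p,q)\in R\cap P^2$ is \emph{confined to $W\in\mathcal{W}$} if $e$ is narrow on $I\setminus W$ and both $p$ and $q$ are active in $W$. Every edge is confined to $I$, since $N,t\geq2$. Assign each edge to a minimal member of $\mathcal{W}$ to which it is confined. We fix $W$ and count the edges assigned to it. For each end of such an edge there are at most $\alpha(W)$ possibilities.

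Suppose that $W$ is a leaf. Given $p$, there are at most $b$ possibilities for $q_{I\setminus W}$ by $(*)$. By Lemma \ref{balance}(3), each of them extends to at most $K$ points of $P$. So at most $bK\alpha(W)$ edges are assigned to $W$.

Suppose that $W$ is not a leaf. The edges $e=(p,q)$ assigned to $W$ are of two kinds.
\begin{enumerate}
\item \emph{On some child $V$ of $W$, the edge $e$ is both out-wide and in-wide.} By Lemma \ref{wide}, $e$ is narrow on $I\setminus V$. As $e$ is not confined to $V$, one of its ends is not active in $V$. That end is the only point of $P$ with its restriction to $I\setminus V$. By $(*)$, it can be chosen in at most $b$ ways once $V$ and the other end are given. Hence there are at most $2\cdot5\cdot b\,\alpha(W)$ edges of this kind.
\item \emph{There is no such child.} By Lemma \ref{wide}, either $e$ is out-wide on no child, or $e$ is in-wide on no child. In the first case apply $(*)$ to the children of $W$ and to $I\setminus W$. These are at most six sets, and they cover $I$. So $q$ can be chosen in at most $b^6$ ways once $p$ is given. The second case is symmetric. Hence there are at most $2b^6\alpha(W)$ edges of this kind.
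\end{enumerate}

The pieces on one level of $\mathcal{W}$ are pairwise disjoint. Lemma \ref{entropy} and Lemma \ref{balance}(2) now give
\[
|R\cap P^2|\ \leq\ (bK+10b+2b^6)\sum_{W\in\mathcal{W}}\alpha(W)\ \leq\ 4(bK+10b+2b^6)\,N(\log N)^2.\qedhere
\]
\end{proof}

We next allow a vertex to have several codes. Since the product is finite, we can use the familiar device of selecting the lexicographically least code.

\begin{prop}\label{quotient}
For all positive integers $c,K$ and $t\geq2$ there is a constant $C$ with the following property. Let $(V,E)$ be a $K_{t,t}$-free graph, $X$ a finite product, and $f$ a partial function from $X$ to $V$. Let $\approx$ and $R$ be the preimages under $f$ of equality and of $E$. Let $V_0$ be a set of $N\geq2$ vertices in the range of $f$. Assume the following.
\begin{enumerate}
\item Both $\approx$ and $R$ have width at most $c$ over the same hierarchy $\mathcal{U}$.
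\item The image of each axis of $X$ contains at most $K$ vertices of $V_0$.
\end{enumerate}
Then $V_0$ spans at most $CN(\log N)^2$ edges.
\end{prop}
\begin{proof}
Order $I$ so that each member of $\mathcal{U}$ is an interval, order each $A_i$ arbitrarily, and order $X$ and all the sets $X_U$ lexicographically. Call $x\in X$ \emph{least} if $x\approx x$ and there is no $y<x$ with $y\approx x$. Let $R'$ consist of the pairs in $R$ whose components are both least. The function $f$ is injective on least points, so $R'$ is $K_{t,t}$-free.

We bound the width of $R'$. Let $U\in\mathcal{U}$. For $a,b\in X_U$, let $\langle b,a\rangle$ be the class of $(b,a)$ under interchangeability for $\approx$, and let $\mathrm{cmp}(b,a)\in\{<,=,>\}$ be the result of comparing $b$ with $a$. The \emph{profile} of $a$ consists of $\langle a,a\rangle$ and the set
\[
\bigl\{\,\bigl(\langle b,a\rangle,\mathrm{cmp}(b,a)\bigr)\ \big|\ b\in X_U\,\bigr\}.
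\]
There are at most $c\,8^c$ profiles.

Suppose that $x,x'\in X$ agree outside $U$ and that $x_U$ and $x'_U$ have the same profile. Then $x\approx x$ iff $x'\approx x'$. Suppose also that $y<x$ and $y\approx x$. Choose $b\in X_U$ with $\langle b,x'_U\rangle=\langle y_U,x_U\rangle$ and $\mathrm{cmp}(b,x'_U)=\mathrm{cmp}(y_U,x_U)$. Let $y'$ equal $b$ on $U$ and $y$ elsewhere. Then $y'\approx x'$, and $y'<x'$ because $U$ is an interval of $I$. By symmetry, $x$ is least iff $x'$ is least. It follows that two pairs in $X_U^2$ are interchangeable for $R'$ if they are interchangeable for $R$ and their corresponding components have the same profiles. Thus $R'$ has width at most $c\,(c\,8^c)^2$.

Let $P$ be the set of least preimages of the vertices in $V_0$. Then $|P|=N$, each axis contains at most $K$ points of $P$, and $V_0$ spans exactly $|R'\cap P^2|$ edges. Apply Proposition \ref{injective} to $R'$ and $P$.
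\end{proof}

\section{Graphs interpretable in monadic theories of trees and short chains}\label{infinite}

In this section we show that any finitely many vertices of a monadically interpretable graph can be placed in the setting of Proposition \ref{quotient}. The constants $c$ and $K$ will not depend on the number of vertices.

Fix a host $\mf{M}$ and a monadic interpretation $f:D\to V$ of a graph $(V,E)$ in $\mf{M}$. Let $\approx$ and $R$ be the preimages of equality and of $E$. Discard the colours that do not occur in the formulae defining these two relations, and let $k\geq1$ bound the quantifier depth of the formulae. Let $c\geq4^d$ be an upper bound on the number of types, as defined in Section \ref{logics}. We can choose $c$ to depend only on the two formulae. Finally, fix a finite nonempty set $F\subseteq D$ on which $f$ is injective.

\subsection{Tails and blocks}

\begin{defi}
A \emph{tail} consists of a spine $\pi$ and a partition $(B_0,B_1,B_2,\dots,B_\omega)$ of $M$ that is ordered along $\pi$. In a chain we also allow the indices to be read in decreasing order. The sets $B_j$ with $1\leq j<\omega$ are required to be nonempty. They are the \emph{blocks} of the tail, and their union is its \emph{body}. The tail is \emph{homogeneous} if the following hold for all $p,q\in F$.
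\begin{enumerate}
\item The type $\tp_{B_j}(p,q)$ is the same for all $j$ with $1\leq j<\omega$.
\item The type $\tp_{B_0\cup\dots\cup B_j}(p,q)$ is the same for all $j$ with $0\leq j<\omega$.
\end{enumerate}
\end{defi}

Merging finitely many initial blocks into $B_0$ preserves homogeneity.

\begin{lem}\label{ramsey}
Every tail can be turned into a homogeneous tail by merging finite runs of consecutive parts among $B_0,B_1,B_2,\dots$.
\end{lem}
\begin{proof}
Colour each pair $i<j$ of positive integers by the function that sends $(p,q)\in F^2$ to
\[
\bigl(\tp_{B_0\cup\dots\cup B_{i-1}}(p,q),\ \tp_{B_i\cup\dots\cup B_{j-1}}(p,q)\bigr).
\]
There are finitely many such functions. By Ramsey's theorem, there are $i_1<i_2<\cdots$ all of whose pairs have the same colour. Start the new blocks at $B_{i_1},B_{i_2},\dots$.
\end{proof}

The next lemma is the main step of the reduction. Changing a labelling on the whole body of a tail may produce codes for all the vertices in $f(F)$. The lemma shows that changing it in a uniform way on every other block produces only boundedly many of them.

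\begin{lem}\label{shift}
Let $(B_j)_{j\leq\omega}$ be a homogeneous tail. Let $Z$ be a nonempty set of positive integers, no two of them consecutive, and put $O=\bigcup_{j\in Z}B_j$. Let $S\subseteq F$, and for each $q\in S$ let $x^q$ be a labelling with $x^q\approx q$. Assume the following.
\begin{enumerate}
\item The labellings $x^q$, $q\in S$, all agree outside $O$.
\item For each $q\in S$, the type $\tp_{B_j}(q,x^q)$ is the same for all $j\in Z$.
\end{enumerate}
Then $|S|\leq c^2$.
\end{lem}
\begin{proof}
Divide $S$ into at most $c$ classes according to the type in (2). It suffices to show that each class $S'$ has at most $c$ members. Fix $p\in S'$. Let $O'=\bigcup_{j\in Z}B_{j+1}$, a set disjoint from $O$. For $q\in S'$, define the labellings
\[
y^q=\begin{cases}q&\text{on }O,\\ p&\text{elsewhere,}\end{cases}
\qquad\qquad
z^q=\begin{cases}q&\text{on }O',\\ p&\text{elsewhere.}\end{cases}
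\]
We apply Lemma \ref{composition} three times.

First compare $(p,x^p)$ with $(y^q,x^q)$. The two pairs coincide outside $O$. On each block in $O$ they have the same type, because $p,q\in S'$. Since $p\approx x^p$, we obtain $y^q\approx x^q$, and hence $y^q\approx q$.

Next compare the pair $(y^q,q)$, on the partition $(B_0,B_1,B_2,\dots,B_\omega)$, with the pair $(z^q,q)$, on the partition $(B_0\cup B_1,B_2,B_3,\dots,B_\omega)$. On the initial parts both pairs equal $(p,q)$, and the types agree by the second homogeneity condition. For $1\leq j<\omega$, the first pair on $B_j$ and the second pair on $B_{j+1}$ both equal $(q,q)$ if $j\in Z$, and both equal $(p,q)$ otherwise. These types agree by the first homogeneity condition. On $B_\omega$ the pairs coincide. Since $y^q\approx q$, we obtain $z^q\approx q$.

Finally, suppose that $q,r\in S'$ satisfy $\tp_{B_1}(q,p)=\tp_{B_1}(r,p)$. Compare $(y^q,z^q)$ with $(y^r,z^q)$. The two pairs coincide outside $O$. On $O$ they equal $(q,p)$ and $(r,p)$, so by homogeneity they have the same type on each block in $O$. Since $y^q\approx z^q$, we obtain $y^r\approx z^q$. Thus $r\approx q$, and so $r=q$. The map $q\mapsto\tp_{B_1}(q,p)$ is therefore injective on $S'$, and $|S'|\leq c$.
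\end{proof}

We now cover the host by finitely many sets to which the lemma applies.

\begin{lem}\label{cover}
\leavevmode
\begin{enumerate}
\item If $\mf{M}$ is a coloured tree, then there is a finite set $Y$ of pairwise incomparable nodes such that $Y$ meets every branch and the cone of each node in $Y$ is the body of a homogeneous tail.
\item If $\mf{M}$ is a coloured short chain, then $M$ can be partitioned into finitely many intervals, each of which is a singleton, a subset of a block of a homogeneous tail, or the body of a homogeneous tail.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v_0<v_1<\cdots$ be the nodes of a branch $\pi$. Let $B_j$ be the cone of $v_j$ minus the cone of $v_{j+1}$, and let $B_\omega=\emptyset$. This is a tail. By Lemma \ref{ramsey}, some node of $\pi$ has a cone that is the body of a homogeneous tail. Let $Y$ be the set of minimal nodes of the tree with this property. It meets every branch, and it is finite by K\"onig's lemma.

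(2) Call an interval \emph{good} if it has a finite partition into intervals of the three listed kinds. The empty set is good. A subinterval of the body of a homogeneous tail either meets only finitely many blocks or contains all but finitely many blocks, and in both cases it is good. It follows that every subinterval of a good interval is good.

Let $G$ be the union of all good initial segments of $M$. We claim that $G$ is good. This is clear if $G$ is empty or has a greatest element. Otherwise $G$ has a cofinal sequence of type $\omega$, which determines a tail with $B_\omega=M\setminus G$. Make the tail homogeneous by Lemma \ref{ramsey}. Its part $B_0$ is bounded in $G$, so it lies in a good initial segment and is good. The set $G$ is the disjoint union of $B_0$ and the body, which proves the claim.

Suppose that $G\neq M$. If $M\setminus G$ has a least element, we can add it to $G$. Otherwise a coinitial decreasing sequence in $M\setminus G$ and Lemma \ref{ramsey} give a homogeneous tail whose body is an initial segment of $M\setminus G$, and we can add the body to $G$. In both cases we obtain a larger good initial segment, which is impossible. Hence $G=M$.
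\end{proof}

\subsection{An upper bound on the number of edges}

We define a finite partition $I$ of $M$ into \emph{cells}. If $\mf{M}$ is a tree, start with the cones of the nodes in $Y$ and the singletons of the remaining nodes, which are the proper ancestors of nodes in $Y$. If $\mf{M}$ is a chain, start with the intervals of Lemma \ref{cover}(2). In both cases, split each of the bodies $B_1\cup B_2\cup\cdots$ in this partition into its two \emph{halves}
\[
B_1\cup B_3\cup B_5\cup\cdots\qquad\text{and}\qquad B_2\cup B_4\cup B_6\cup\cdots.
\]
The halves and the sets that were not split are the cells. We identify a set of cells with its union.

For a cell $i$, let $A_i$ be the set of restrictions to $i$ of members of $F$. The finite product $X=\prod_{i\in I}A_i$ can be identified with the set of labellings that agree on each cell with some member of $F$. In particular, $F\subseteq X$.

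\begin{lem}\label{width}
The restrictions of $\approx$ and $R$ to $X$ both have width at most $c^2$ over a single hierarchy on $I$.
\end{lem}
\begin{proof}
For a tree, split the cone of each proper ancestor $v$ of a node in $Y$ into $\{v\}$ and the rest, and split the rest into the cones of $v0$ and $v1$. For a chain, repeatedly split intervals into two subintervals until the intervals of Lemma \ref{cover}(2) are reached. In both cases, finish by splitting the bodies into their halves. Each member $U$ of this hierarchy is a singleton, a cone, an interval, a half, or a union of two disjoint cones. We bound the index on $U$ of either of the two relations.

If $U$ is a single element of $M$, then $X_U^2$ has at most $4^d\leq c$ elements.

If $U$ is a cone or an interval, then it is one part of an ordered partition of $M$. By Lemma \ref{composition}, pairs with the same type on $U$ are interchangeable, so the index is at most $c$.

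If $U$ is a half, then each pair in $X_U^2$ is the restriction of a pair in $F^2$. By homogeneity, it has one and the same type on all blocks in $U$. Two pairs for which this type agrees are interchangeable, by Lemma \ref{composition} applied to the tail. So the index is again at most $c$.

For a union of two cones, Lemma \ref{index} gives the bound $c^2$.
\end{proof}

\begin{lem}\label{axes}
The image under $f$ of each axis of $X$ contains at most $c^2$ vertices of $f(F)$.
\end{lem}
\begin{proof}
Consider an axis whose points agree outside the cell $i$. If $i$ is a singleton, then the axis has at most $2^d\leq c^2$ points. Otherwise, let $S$ be the set of those $q\in F$ for which the axis contains a labelling $x^q\approx q$. If $i$ is contained in a block $B_j$ of a homogeneous tail, apply Lemma \ref{shift} with $Z=\{j\}$. If $i$ is a half, apply Lemma \ref{shift} with $Z$ the set of odd or of even positive integers. In this case its assumption (2) holds by homogeneity, since $x^q$ agrees on $i$ with a member of $F$.
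\end{proof}

\begin{thm}\label{mainthm}
Let $(V,E)$ be a $K_{t,t}$-free graph that is monadically interpretable in a coloured tree or in a coloured short chain. Then every set of $N\geq2$ vertices spans at most $CN(\log N)^2$ edges. The constant $C$ depends only on $t$ and on the formulae of the interpretation.
\end{thm}
\begin{proof}
Given a set $V_0$ of $N$ vertices, let $F$ contain one code for each of them, and construct $X$ as above. By Lemmas \ref{width} and \ref{axes}, the restriction of $f$ to $X\cap D$ satisfies the assumptions of Proposition \ref{quotient}, with $c^2$ in place of both $c$ and $K$. The number $c$ depends only on the formulae.
\end{proof}

The bound cannot be lowered below the order $N\log N$. Take the subsets of $\NN$ as vertices, with an edge from $A$ to $B$ if $B$ is obtained by adding one new element to $A$. This graph is monadically interpretable in $(\NN,\leq)$. It is $K_{2,2}$-free, since a common successor of two distinct sets must be their union. The $2^m$ subsets of an $m$-element set span $m2^{m-1}$ edges.

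It is also essential that the whole graph is $K_{t,t}$-free, and not merely the part induced by the $N$ vertices. Every finite bipartite graph occurs in the inclusion relation between subsets of $\NN$.

\section{Geometric structures and fields with no monadic interpretation}\label{geometry}

In this section we apply Theorem \ref{mainthm} to incidence graphs. We use a standard configuration, see \cite{Elekes}. For $m\geq2$, take the $2m^3$ points of
\[
\{1,\dots,m\}\times\{1,\dots,2m^2\}
\]
and the $m^3$ lines $y=ax+b$ with integers $1\leq a\leq m$ and $1\leq b\leq m^2$. Each line contains $m$ of the points, so there are $m^4$ incidences. We call this the \emph{$m$-th grid configuration}.

The Cartesian frames of \cite{KMV} place a grid inside a triangle, using lines through two of its vertices. We need a frame that preserves collinearity in all directions, and we obtain one by the classical construction of a M\"obius net.

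\begin{lem}\label{net}
If $T\subseteq\RR^n$ extends linearly in $\mathrm{2D}$, then there is an injection $g:\NN^2\to T$ such that three points of $\NN^2$ are collinear iff their images are.
\end{lem}
\begin{proof}
Let $S$ be a linearly regular $2$-dimensional flat and $B$ an open ball centred at $p_0\in S$ such that $S\cap B\subseteq T$. There are two distinct $S$-lines through $p_0$. By density, we can choose $p_1,p_2\in S\cap B$ such that $p_0,p_1,p_2$ are not collinear. The closed triangle with these vertices lies in $B$. Choose points of $S$ in the interiors of the sides $p_0p_1$ and $p_0p_2$, and join them to the opposite vertices. The two lines meet in a point $u\in S$ in the interior of the triangle.

Write $u=\lambda_0p_0+\lambda_1p_1+\lambda_2p_2$, where the $\lambda_i$ are positive and sum to $1$. For nonnegative $a_0,a_1,a_2$, not all zero, define the point
\[
[a_0:a_1:a_2]\ :=\ \frac{a_0\lambda_0p_0+a_1\lambda_1p_1+a_2\lambda_2p_2}{a_0\lambda_0+a_1\lambda_1+a_2\lambda_2}
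\]
of the triangle. Two such points are equal iff their coordinate vectors are proportional, and three are collinear iff their coordinate vectors are linearly dependent. Put $g(i,j):=[1:i:j]$. It remains to show that all these points are in $S$.

The point $g(0,0)$ is $p_0$. The lines from the vertices through $u=[1:1:1]$ meet the opposite sides in $g(1,0)$, $g(0,1)$ and $p_3:=[0:1:1]$, so these three points are in $S$. Suppose that $g(i,0)\in S$. The line through $g(i,0)$ and $p_3$ meets the line through $g(0,1)$ and $p_1$ in $g(i+1,1)$. The line through this point and $p_2$ meets the line through $p_0$ and $p_1$ in $g(i+1,0)$. By induction, $g(i,0)\in S$ for all $i$. Symmetrically, $g(0,j)\in S$ for all $j$. Finally, the line through $g(i,0)$ and $p_2$ meets the line through $g(0,j)$ and $p_1$ in $g(i,j)$.
\end{proof}

\begin{thm}\label{geomthm}
If $T\subseteq\RR^n$ extends linearly in $\mathrm{2D}$, then $(T,\beta)$ is not monadically interpretable in any coloured tree or coloured short chain.
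\end{thm}
\begin{proof}
Consider the graph whose vertices are the points of $T$ and the $T$-lines, with an edge from each point to each line containing it. The graph is $K_{2,2}$-free. It is first-order interpretable in $(T,\beta)$: a pair $(u,v)\in T^2$ codes the point $u$ if $u=v$, and the line through $u$ and $v$ otherwise. Both incidence and equality of lines can be expressed in terms of collinearity.

Suppose that $(T,\beta)$ is monadically interpretable in a host. Then so is the graph, by Lemma \ref{compose}. By Lemma \ref{net}, the graph contains a copy of the $m$-th grid configuration for every $m\geq2$. Theorem \ref{mainthm} gives $m^4\leq 3Cm^3(\log(3m^3))^2$, which is false for large $m$.
\end{proof}

The theorem covers the real and rational planes. It also covers the hyperbolic plane, whose betweenness structure is that of an open disc. For convex sets we obtain an exact dividing line.

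\begin{cor}
Let $T\subseteq\RR^n$ be nonempty and convex. Then $(T,\beta)$ is $\omega$-tree-automatic iff $T$ is contained in a line.
\end{cor}
\begin{proof}
If $T$ is not contained in a line, then it contains a triangle and extends linearly in $\mathrm{2D}$. Otherwise $(T,\beta)$ is isomorphic to the betweenness structure on a point or on one of $[0,1]$, $[0,1)$ and $(0,1)$. These are interpreted by writing binary expansions along the leftmost branch.
\end{proof}

We turn to the algebraic side. By a \emph{domain} we mean a ring with $1\neq0$ and no zero divisors. It need not be commutative.

\begin{thm}\label{fieldthm}
No infinite domain, and in particular no infinite field, is monadically interpretable in a coloured tree or in a coloured short chain.
\end{thm}
\begin{proof}
Let $A$ be an infinite domain. Define a graph on $A^2$ with an edge from $(x,y)$ to $(a,b)$ iff $y=ax+b$. If $(x,y)$ and $(x',y')$ both have edges to both $(a,b)$ and $(a',b')$, then $(a-a')(x-x')=0$. If $x=x'$ then $y=y'$, and if $a=a'$ then $b=b'$. So the graph is $K_{2,2}$-free. By Lemma \ref{compose} and Theorem \ref{mainthm}, it suffices to find, for arbitrarily large $N$, a set of $N$ vertices that spans at least $(N/2)^{4/3}$ edges.

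If $A$ has characteristic $0$, take $\{1,\dots,m\}\times\{1,\dots,2m^2\}$. As in the grid configuration, these $2m^3$ vertices span at least $m^4$ edges.

Suppose that $A$ has prime characteristic $p$ and contains an element $z$ transcendental over $\mathbb{F}_p$. Let $A_m$ be the set of polynomials in $z$ over $\mathbb{F}_p$ of degree less than $m$. If $a,x\in A_m$ and $b\in A_{2m}$, then $ax+b\in A_{2m}$. So the $p^{3m}$ vertices in $A_m\times A_{2m}$ span $p^{4m}$ edges.

In the remaining case each $z\in A$ generates a finite field, so $z^s=z$ for some $s>1$ depending on $z$. By Jacobson's theorem \cite{Jacobson}, every ring with this property is commutative. Thus $A$ is an infinite algebraic extension of $\mathbb{F}_p$, and it has arbitrarily large finite subfields $\mathbb{F}_q$. The $q^2$ vertices in $\mathbb{F}_q^2$ span $q^3$ edges.
\end{proof}

\begin{cor}
The real field is not $\omega$-tree-automatic. Neither the real field nor $(\RR^2,\beta)$ is monadically interpretable in any expansion of the line $(\RR,\beta)$ by unary predicates.
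\end{cor}
\begin{proof}
The relation $\beta$ is definable in the short chain $(\RR,\leq)$, and an interpretation uses only finitely many predicates. Apply Theorems \ref{geomthm} and \ref{fieldthm}.
\end{proof}

Two further consequences use the quantitative form of Theorem \ref{mainthm}. The first depends on the uniformity of the constant, and the second on the bound being almost linear.

\begin{cor}
For each tuple of $\MSO$-formulae there is a bound on the order of the finite fields and finite projective planes that it interprets, as the host and its colours vary.
\end{cor}
\begin{proof}
A field of order $q$ gives a $K_{2,2}$-free graph with $q^2$ vertices and $q^3$ edges. The incidence graph of a projective plane of order $q$ is $K_{2,2}$-free, with $2(q^2+q+1)$ vertices and $(q+1)(q^2+q+1)$ edges. In both cases Theorem \ref{mainthm} bounds $q$ in terms of the formulae.
\end{proof}

\begin{cor}
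The plane $\RR^2$, equipped only with the relation of being at distance $1$, is not monadically interpretable in any coloured tree or coloured short chain.
\end{cor}
\begin{proof}
Two distinct unit circles have at most two common points, so the graph is $K_{3,3}$-free. Erd\H{o}s \cite{Erdos} proved that for some $\varepsilon>0$ and all large $N$, there are $N$ points in the plane with at least $N^{1+\varepsilon/\log\log N}$ unit distances. For large $N$ this exceeds $CN(\log N)^2$.
\end{proof}

\section{Conclusions}

We have shown that in a $K_{t,t}$-free graph that is monadically interpretable in a coloured tree or a coloured short chain, any $N$ vertices span $O(N\log^2N)$ edges. As a result, neither of the following has such an interpretation.
\begin{enumerate}
\item A geometric structure $(T,\beta)$ such that $T$ extends linearly in $\mathrm{2D}$.
\item An infinite field, or more generally an infinite domain.
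\end{enumerate}
This answers Rabin's question in its formulation by interpretations. It also complements the undecidability results of \cite{KMV}. Those results show that arbitrary regions cannot be added to Tarski's plane without losing decidability. The present results show that a logic of space obtained by interpretation in Rabin's tree cannot define the points of the plane and their betweenness relation, whatever regions it admits.

Two questions remain. The first is whether the bound in Theorem \ref{mainthm} can be improved to $O(N\log N)$. The second is whether some infinite projective plane is $\omega$-tree-automatic. By Theorem \ref{fieldthm}, such a plane could not be Desarguesian. The finite configurations in a free projective plane have only linearly many incidences, so counting incidences cannot settle the second question by itself.

\end{document}
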